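\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\I{\mathcal I}
\def\G{\mathcal G}
\def\ep{\epsilon}

\begin{document}

\title[Attained values of entropies of subsets]{Attained values in the variational principles for topological entropies of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system and $Z\subseteq X$ an analytic set. The variational principles of Feng and Huang express the Bowen and packing entropies of $Z$ as suprema over measures on $Z$. We study which values are attained, with no assumption on $(X,T)$. For either entropy and any $0<s\le\infty$, the set $Z$ carries a measure of local entropy at least $s$ if and only if it is not a countable union of sets of entropy less than $s$. If $Z$ has finite entropy, every smaller value is the entropy of a compact subset and the local entropy of a measure on it. In general, the only obstruction to this property is a compact set of infinite entropy with no subset of finite positive entropy. For Bowen entropy, $Z$ contains such a set exactly when it is not a countable union of sets of finite entropy. These results answer questions of Wang and Zhang, and of Huang, Ye and Zhang.
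\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

A \emph{topological dynamical system} (TDS) $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous map $T:X\to X$. For compact $K\subseteq X$, let $M(K)$ be the set of Borel probability measures carried by $K$. These are not required to be invariant. A set is \emph{analytic} if it is empty or a continuous image of $\mathcal N=\N^\N$. Put
$$d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy),\qquad B_n(x,\ep)=\{y:\ d_n(x,y)<\ep\}.$$

Bowen \cite{Bow} attached to every $Z\subseteq X$ an entropy $h^B(Z)$ modelled on Hausdorff dimension. Its counterpart modelled on packing dimension is the packing entropy $h^P(Z)$; both are recalled in Sect.~\ref{S-2}. Feng and Huang \cite{FH} related them to the following local quantities, which go back to Brin and Katok \cite{BK}. The symbol $*$ always stands for either $B$ or $P$.

\begin{de}
For a finite Borel measure $\mu$ on $X$, let
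\begin{align*}
h^B_\mu(x,\ep)&=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\ep)),\\
h^P_\mu(x,\ep)&=\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\ep)),
\end{align*}
and $h^*_\mu(x)=\lim_{\ep\to0}h^*_\mu(x,\ep)$. For $\mu\in M(X)$ put $h^*(\mu)=\int h^*_\mu(x)\,d\mu(x)$.
\end{de}

Thus $h^B(\mu)$ and $h^P(\mu)$ are the entropies $\underline h_\mu(T)$ and $\overline h_\mu(T)$ of \cite{FH}. The main theorems of that paper say that, for non-empty analytic $Z$,
\begin{equation}\label{e-vp}
\begin{split}
h^*(Z)&=\sup\{h^*(K):\ K\subseteq Z\text{ compact}\}\\
&=\sup\{h^*(\mu):\ \mu\in M(X),\ \mu(Z)=1\}.
\end{split}
\end{equation}
For $*=B$ and non-compact $Z$ they assume $h_{\rm top}(T)<\infty$, or more generally zero mean dimension. Wang and Zhang \cite{WZ} noted that this assumption can be dropped by using the principal extensions of Downarowicz and Huczek \cite{DH}. So \eqref{e-vp} is known for all systems, but it does not tell which values actually occur. Two questions about this have been raised.

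The first concerns the top value. For $h$-expansive systems, Wang and Zhang \cite[Theorems 1.6 and 1.8]{WZ} proved that a measure on $Z$ attains $h^*(Z)>0$ if and only if $Z$ is not a countable union of analytic sets of smaller entropy. They asked whether $h$-expansiveness can be weakened or removed \cite[Question 1.12]{WZ}.

The second concerns the lower values. Huang, Ye and Zhang \cite{HYZ} call a system \emph{D-hereditarily lowerable} if every analytic set $Z$ has subsets of every Bowen entropy in $[0,h^B(Z)]$. They proved this for asymptotically $h$-expansive systems and asked whether it always holds \cite[Question 5]{HYZ}; see \cite{W1} for amenable actions and for bounds involving tail entropy. For the upper capacity entropy, X.~Wang \cite{W2} recently solved the analogous problem for systems of finite entropy, and showed that the property fails when some ergodic measure has infinite entropy.

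We answer both questions with three theorems, valid in every TDS.

\begin{thm}\label{thm-A}
Let $Z\subseteq X$ be analytic and $0<s\le\infty$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $Z$ is a countable union of sets $Z_i$ with $h^*(Z_i)<s$.
\item[(b)] There are a compact $K\subseteq Z$ and $\mu\in M(K)$ such that $h^*_\mu(x)\ge s$ for all $x\in K$.
\end{itemize}
\end{thm}

The case $s<h^*(Z)$ recovers \eqref{e-vp}. The case $s=h^*(Z)<\infty$ gives the criterion of Wang and Zhang without $h$-expansiveness, since the $Z_i$ can be taken analytic by Lemma~\ref{lem-basic}(iii).

\begin{de}
A set is \emph{$*$-$\sigma$-finite} if it is a countable union of sets on which $h^*$ is finite. A set $Z$ is \emph{$*$-lowerable} if for every $0\le t<h^*(Z)$ there are a compact $K\subseteq Z$ and $\mu\in M(K)$ with
$$h^*(K)=t\quad\text{and}\quad h^*_\mu(x)=t\ \text{ for $\mu$-a.e. }x.$$
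A compact set $K$ is \emph{$*$-degenerate} if $h^*(K)=\infty$ and $h^*(E)\in\{0,\infty\}$ for every $E\subseteq K$.
\end{de}

\begin{thm}\label{thm-B}
Every $*$-$\sigma$-finite analytic set is $*$-lowerable. In particular, this holds for every analytic $Z$ with $h^*(Z)<\infty$.
\end{thm}

\begin{thm}\label{thm-C}
Let $Z\subseteq X$ be analytic. Exactly one of the following holds.
\begin{itemize}
\item[(a)] Every analytic subset of $Z$ is $*$-lowerable.
\item[(b)] $Z$ contains a $*$-degenerate compact set.
\end{itemize}
For $*=B$, alternative {\rm(a)} holds if and only if $Z$ is $B$-$\sigma$-finite.
\end{thm}

Taking $Z=X$, and $s=\infty$ in Theorem~\ref{thm-A}, we get a classification.

\begin{cor}\label{cor}
The following are equivalent.
\begin{itemize}
\item[(i)] $(X,T)$ is D-hereditarily lowerable.
\item[(ii)] $X$ is a countable union of sets of finite Bowen entropy.
\item[(iii)] No $\mu\in M(X)$ has $h^B_\mu(x)=\infty$ almost everywhere.
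\end{itemize}
In particular, they hold whenever $h_{\rm top}(T)<\infty$.
\end{cor}

Subsets of the degenerate sets that we construct also have upper capacity entropy $0$ or $\infty$. So the negative result of \cite{W2} extends to every system that fails (ii). The next two examples show that (ii) cannot be decided from the invariant measures, and that the last sentence of Theorem~\ref{thm-C} is false for $*=P$.

\begin{ex}\label{ex-1}
Let $A_k$ ($k\ge1$) be disjoint sets with $\#A_k=2^{2^k}$, and let $A=\{\infty\}\cup\bigcup_kA_k$ be the one-point compactification of their union. Let $T$ be the shift on $A^\Z$, with $d(x,y)=\sum_n2^{-|n|}d_A(x_n,y_n)$. The subsystem $X_0=\{\infty\}^\Z\cup\bigcup_kA_k^\Z$ satisfies (ii).

For $n\ge1$ let $2^{k(n)-1}$ be the largest power of two dividing $\lfloor\sqrt n\rfloor$, and put $k(n)=1$ for $n\le0$. Let $X$ be the union of $X_0$ and the two-sided orbit closure of $W=\prod_nA_{k(n)}$. A point of $X$ changes its level $k\in\N\cup\{\infty\}$ at most $O(\sqrt N)$ times in any window of length $N$. Hence $X$ and $X_0$ have the same invariant measures, and the ergodic ones have finite entropy. But $k(n)=k$ on a set of density $2^{-k}$ in $\N$. So the uniform product measure $\mu$ on $W$ has $h^B_\mu(x)\ge\sum_k2^{-k}\log\#A_k=\infty$ on $W$, and $X$ is not D-hereditarily lowerable.
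\end{ex}

\begin{ex}\label{ex-2}
Let $(k_i)$ take every positive integer value infinitely often. Choose $m_i\in\N$ with $m_{i+1}\ge2m_i$ and $\sum_{l<i}2^{k_l}m_l=o(m_i)$. Let $W'\subseteq A^\Z$ consist of the points with $x_n\in A_{k_i}$ for $m_i\le n<2m_i$, and $x_n=\infty$ for all other $n$. The uniform product measure has $h^P_\mu(x)=\infty$ on $W'$, so $W'$ is not $P$-$\sigma$-finite. Nevertheless all its analytic subsets are $P$-lowerable (Remark~\ref{rem-ex}).
\end{ex}

The proof of Theorem~\ref{thm-A} builds on tools used in \cite{FH}: weighted covers as in Howroyd \cite{How}, and Cantor constructions as in Joyce and Preiss \cite{JP}. It is also close in spirit to Rogers's treatment of non-$\sigma$-finite sets \cite{Rog}. The new point is to work modulo a growing sequence of $\sigma$-ideals, which lets us impose conditions at infinitely many resolutions. The other two theorems use the second moment method for multiplicative martingales and percolation on trees, due to Kahane \cite{Kah} and Lyons \cite{Lyo}. The mechanism behind degenerate sets is that a fine resolution predicts the future at a coarse one. It appears in the diagonal example of \cite{HYZ} and in \cite{W2}.

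Sect.~\ref{S-2} contains definitions and elementary facts. Theorem~\ref{thm-A} is proved in Sect.~\ref{S-3} for $*=B$ and in Sect.~\ref{S-4} for $*=P$. Theorems~\ref{thm-B} and~\ref{thm-C} are proved in Sect.~\ref{S-5} and Sect.~\ref{S-6}. We do not use \eqref{e-vp} or principal extensions.

\section{Topological entropies of subsets}\label{S-2}

\subsection{The three entropies}
A set is \emph{$(n,\ep)$-separated} if its distinct points are at $d_n$-distance greater than $\ep$. Let $r_n(E,\ep)$ be the largest size of such a subset of $E$, and put
$$r(E,\ep)=\limsup_{n\to\infty}\frac1n\log r_n(E,\ep),\qquad h^{UC}(E)=\lim_{\ep\to0}r(E,\ep),$$
with $r(\emptyset,\ep)=0$. The number $h^{UC}(E)$ is the \emph{upper capacity entropy}. Note that $r(\overline E,\ep)=r(E,\ep)$.

Let $\M^s_{N,\ep}(E)$ be the infimum of $\sum_ie^{-sn_i}$ over countable covers of $E$ by balls $B_{n_i}(x_i,\ep)$ with $n_i\ge N$. We call $n_i$ the \emph{order} of the ball. Put $\M^s_\ep=\lim_N\M^s_{N,\ep}$ and
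$$h^B(E,\ep)=\inf\{s>0:\ \M^s_\ep(E)=0\}.$$

Let $P^s_{N,\ep}(E)$ be the supremum of $\sum_ie^{-sn_i}$ over disjoint families of closed balls $\{y:d_{n_i}(x_i,y)\le\ep\}$ with $x_i\in E$ and $n_i\ge N$. Put $P^s_\ep=\lim_NP^s_{N,\ep}$ and
\begin{gather*}
\mathcal P^s_\ep(E)=\inf\Big\{\sum_iP^s_\ep(E_i):\ E\subseteq\bigcup_{i=1}^\infty E_i\Big\},\\
h^P(E,\ep)=\inf\{s>0:\ \mathcal P^s_\ep(E)=0\}.
\end{gather*}

The quantities $h^*(E,\ep)$ increase as $\ep$ decreases, and $h^*(E)=\lim_{\ep\to0}h^*(E,\ep)$. They are monotone in $E$ and \emph{countably stable}: $h^*(\bigcup_iE_i,\ep)=\sup_ih^*(E_i,\ep)$. The same is then true of $h^*$.

\subsection{Some basic properties}
The next two lemmas are standard (compare \cite{FH,MW}). We include proofs because the resolutions matter later.

\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(i)] $h^P(E,\ep)\le r(E,\ep)$.
\item[(ii)] If $h^P(E,\ep)<t$, then $E$ is a countable union of sets $E_i$ with $r(E_i,2\ep)\le t$.
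\item[(iii)] Every set $E$ lies in a Borel set $G$ with $h^*(G)=h^*(E)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from $P^s_{N,\ep}(E)\le\sum_{n\ge N}r_n(E,\ep)e^{-sn}$. For (ii), write $E=\bigcup_iE_i$ with $P^t_\ep(E_i)<1$ and use $r_n(E_i,2\ep)e^{-tn}\le P^t_{n,\ep}(E_i)$.

For (iii), we may assume $h=h^*(E)<\infty$. We take $G=\bigcap_kG_k$ with $G_k\supseteq E$. If $*=B$, choose $G_k$ open with $\M^{h+1/k}_{k,1/k}(G_k)\le1$. If $*=P$, let $G_k$ be a countable union of closed sets $F$ with $r(F,2/k)\le h+1/k$.
\end{proof}

Write $\mu_A$ for the normalized restriction of $\mu$ to a Borel set $A$ of positive measure.

\begin{lem}\label{lem-bill}
Let $\mu$ be a finite Borel measure and $0\le t<\infty$.
\begin{itemize}
\item[(i)] If $h^*_\mu(x,\ep)\le t$ on $E$, then $h^*(E,3\ep)\le t$. Hence $h^*(\{h^*_\mu\le t\})\le t$.
\item[(ii)] If $h^*(E)\le t$, then $h^*_\mu(x)\le t$ for $\mu$-a.e. $x\in E$.
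\item[(iii)] $h^*_{\mu_A}\ge h^*_\mu$ everywhere, with equality $\mu_A$-almost everywhere.
\end{itemize}
\end{lem}
\begin{proof}
Let $t<u<v$.

(i) The set $E_n=\{x\in E:\mu(B_n(x,\ep))\ge e^{-un}\}$ has $r_n(E_n,2\ep)\le\mu(X)e^{un}$. So it is covered by at most $\mu(X)e^{un}$ balls of order $n$ and radius $3\ep$. If $*=B$, then $E\subseteq\bigcup_{n\ge N}E_n$ for every $N$, which gives $\M^v_{3\ep}(E)=0$. If $*=P$, then $E$ is the union of the sets $\bigcap_{n\ge N}E_n$, and each has $r(\cdot,2\ep)\le u$.

(ii) Fix $\ep>0$. If $*=B$, the set of $x\in E$ with $\mu(B_n(x,2\ep))\le e^{-un}$ for all $n\ge N$ has outer measure at most $\M^u_{N,\ep}(E)=0$. If $*=P$, we may assume $r(E,\ep)\le u$ by Lemma~\ref{lem-basic}(ii). The set of $x\in E$ with $\mu(B_n(x,2\ep))\le e^{-vn}$ has outer measure at most $r_n(E,\ep)e^{-vn}$, and the Borel--Cantelli lemma applies. In both cases, let $v\to t$ and $\ep\to0$ along sequences.

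(iii) The inequality follows from $\mu_A\le\mu/\mu(A)$. For the equality, apply (i) to $\mu$ and then (ii) to $\mu_A$, on the sets $\{h^*_\mu\le t\}$ with $t$ rational.
\end{proof}

By (ii), the alternatives of Theorem~\ref{thm-A} exclude each other. By (iii) and inner regularity, it suffices to obtain the inequality in (b) almost everywhere.

\subsection{A sequence of ideals}\label{S-ideal}
The following notation is used in Sects.~\ref{S-3} and~\ref{S-4}. Let $\I_0$ be the $\sigma$-ideal of countable unions of sets $E$ with $h^*(E)<s$. We assume $Z\notin\I_0$ and must prove (b). Fix a continuous surjection $\phi:\mathcal N\to Z$ and numbers $0<s_1<s_2<\cdots$ tending to $s$. Once a resolution $\ep_k>0$ has been chosen, define the $\sigma$-ideal
$$\I_k=\{E\cup E':\ E\in\I_{k-1},\ h^*(E',\ep_k)\le s_k\}.$$
Countable stability and monotonicity in $\ep$ show that, for each $k$,
\begin{equation}\label{e-limsup}
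h^*(E'_m,1/m)\le s_k\ \text{ for all }m\quad\Longrightarrow\quad\bigcap_{p}\bigcup_{m\ge p}E'_m\in\I_0.
\end{equation}
Indeed, the set on the right has entropy at most $s_k<s$.

\section{Attainment for Bowen's topological entropy}\label{S-3}

We first show that weighted covers which escape to infinite order can only cover a small set. We write $\chi_U$ for the indicator function of $U$.

\begin{lem}\label{lem-tail}
Let $t,\ep>0$. For $m\in\N$ let $g_m=\sum_ic_{m,i}\chi_{U_{m,i}}$, where $c_{m,i}\ge0$ and $U_{m,i}$ is a ball of order $n_{m,i}\ge m$ and radius at most $\ep/3$. If $\sum_ic_{m,i}e^{-tn_{m,i}}\le1$ for every $m$, then
$$h^B\big(\{x:\ \limsup_{m}g_m(x)>0\},\ep\big)\le t.$$
\end{lem}
\begin{proof}
Let $\lambda$ be the finite measure which puts mass $m^{-2}c_{m,i}e^{-tn_{m,i}}$ at the centre of $U_{m,i}$, for all $m$ and $i$. Then
$$g_m(x)\le m^2\sum_{n\ge m}e^{tn}\lambda(B_n(x,\ep/3)).$$
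This tends to $0$ if $h^B_\lambda(x,\ep/3)>t$. Now apply Lemma~\ref{lem-bill}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} for $*=B$]
For each $n$ and $\ep$, fix a finite set $F(n,\ep)$ such that the balls $B_n(y,\ep/6)$, $y\in F(n,\ep)$, cover $X$. We shall choose $\ep_k>0$ and $l_k\in\N$ inductively. Given the choices up to stage $k$, put
\begin{align*}
Z_k&=\phi(\{\omega\in\mathcal N:\ \omega_j\le l_j\text{ for }j\le k\}),\\
\Lambda_k&=\{0\}\cup\{(j,n,y):\ 1\le j\le k,\ n\ge l_j,\ y\in F(n,\ep_j)\}.
\end{align*}
To the index $a=(j,n,y)$ attach the order $n$, the open set $U_a=B_n(y,\ep_j/3)$ and the weight $w_a=e^{-s_jn}$. To $a=0$ attach the order $0$, the set $U_0=X$ and the weight $w_0=1$. For $c\in[0,\infty)^{\Lambda_k}$ write
$$f_c=\sum_ac_a\chi_{U_a},\qquad |c|=\sum_ac_aw_a.$$
Call stage $k$ \emph{good} if there is no $c\in[0,\infty)^{\Lambda_k}$ with
$$|c|\le\tfrac12\quad\text{and}\quad\{x\in Z_k:\ f_c(x)<1\}\in\I_k.$$
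Stage $0$ is good, because $Z_0=Z\notin\I_0$.

\smallskip
{\sl Step 1. If stage $k$ is good, then for some $m$ the choice $l_{k+1}=m$, $\ep_{k+1}=1/m$ makes stage $k+1$ good.}

Suppose not, and let $Z^m$ be the set $Z_{k+1}$ given by the choice $m$. Then $Z^m\uparrow Z_k$. For every $m$ we have
\begin{equation}\label{e-cover}
f_{c^m}+g_m\ge1\quad\text{on }Z^m\setminus(E_m\cup E'_m).
\end{equation}
Here $c^m\in[0,\infty)^{\Lambda_k}$ satisfies $|c^m|\le\frac12$, the set $E_m$ belongs to $\I_k$, and $h^B(E'_m,1/m)\le s_{k+1}$. The function $g_m$ collects the terms with first index $k+1$. Its balls have order at least $m$ and radius $1/(3m)$. So Lemma~\ref{lem-tail} applies with $t=s_{k+1}$ and any $\ep$, after discarding finitely many $m$. It follows that $G=\{\limsup_mg_m>0\}$ belongs to $\I_0$.

Since $c^m_a\le1/w_a$, a subsequence $c^{m_p}$ converges coordinatewise to some $c$. By Fatou's lemma, $|c|\le\frac12$. Only finitely many indices have order less than $p$. So we may thin the subsequence until the sum of $|c^{m_p}_a-c_a|$ over these indices is at most $1/p$. Then
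\begin{equation}\label{e-split}
f_{c^{m_p}}\le f_c+\frac1p+\sum_{j=1}^kg_{j,p},
\end{equation}
where $g_{j,p}$ is the part of $f_{c^{m_p}}$ with indices $(j,n,y)$, $n\ge p$. By Lemma~\ref{lem-tail}, the set $G_j=\{\limsup_pg_{j,p}>0\}$ has $h^B(G_j,\ep_j)\le s_j$, so it belongs to $\I_k$. Together with \eqref{e-limsup}, this shows that
$$G\cup\bigcup_{j\le k}G_j\cup\bigcup_mE_m\cup\bigcap_p\bigcup_{m\ge p}E'_m\ \in\ \I_k.$$
At a point of $Z_k$ outside this set, letting $p\to\infty$ in \eqref{e-cover} and \eqref{e-split} gives $f_c\ge1$. This contradicts the goodness of stage $k$.

\smallskip
{\sl Step 2. Construction of the measure.}

By Step 1 we can make every stage good. Choose finite sets $\Lambda'_k\subseteq\Lambda_k$ which contain $0$ and increase to $\bigcup_k\Lambda_k$. Consider the problem of minimizing $|c|$ over $c\in[0,\infty)^{\Lambda'_k}$ subject to $f_c\ge1$ on $Z_k$. The points of $Z_k$ have only finitely many patterns of membership in the sets $U_a$, $a\in\Lambda'_k$. So this is a finite linear program. It is feasible, and its value exceeds $\frac12$. By linear programming duality there is a finitely supported measure $\mu_k$ on $Z_k$ with
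$$\mu_k(X)\ge\tfrac12,\qquad\mu_k(U_a)\le w_a\quad(a\in\Lambda'_k).$$
In particular $\mu_k(X)\le1$. Let $\mu$ be a weak-star limit point of $(\mu_k)$. Then $\mu(X)\ge\frac12$, and $\mu(U_a)\le w_a$ for every $a$ because $U_a$ is open.

The measure $\mu$ is carried by the compact set $K=\bigcap_k\overline{Z_k}$. A point of $K$ has the form $\lim_k\phi(\omega^k)$ with $\omega^k_j\le l_j$ for $j\le k$. A subsequence of $(\omega^k)$ converges in $\mathcal N$, so $K\subseteq Z$.

Finally, for $n\ge l_j$ every ball $B_n(x,\ep_j/6)$ lies in some $U_{(j,n,y)}$. Hence
$$\mu(B_n(x,\ep_j/6))\le e^{-s_jn}\qquad(x\in X,\ j\ge1,\ n\ge l_j).$$
After normalization, $\mu$ satisfies (b).
\end{proof}

\section{Attainment for the packing topological entropy}\label{S-4}

Let $\Omega$ be a complete separable metric space and $\phi:\Omega\to X$ a continuous map. A \emph{scheme} consists of finite families $\G_1=\{U_1\},\G_2,\ldots$ of non-empty open subsets of $\Omega$, called \emph{generations}. Their members are listed, generation by generation, as $U_1,U_2,\ldots$. Each $U_i$ has a finite non-empty family of \emph{children}. These have diameter at most $1/i$, and their closures are disjoint and contained in $U_i$. The family $\G_{k+1}$ consists of the children of the members of $\G_k$.

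The \emph{limit set} $C=\bigcap_k\bigcup_{U\in\G_k}U$ is compact. It carries the probability measure $\sigma$ which divides the mass of each $U_i$ equally among its children.

We build a scheme by choosing the children of $U_1,U_2,\ldots$ in turn, together with integers $n_1<n_2<\cdots$. We say that $U_i$ has \emph{type $(\ep,t)$} if it has at least $e^{tn_i}$ children, and $d_{n_i}(\phi(\omega),\phi(\omega'))>\ep$ whenever $\omega$ and $\omega'$ lie in different children.

\begin{lem}\label{lem-scheme}
Suppose that for infinitely many $k$ all members of $\G_k$ have type $(\ep,t)$. Then $\mu=\sigma\circ\phi^{-1}$ satisfies $h^P_\mu(x)\ge t$ almost everywhere, and $h^P(\phi(C))\ge t$.
\end{lem}
\begin{proof}
Let $E$ be closed with $r(E,\ep)<u<t$. If $i$ is large and $U_i$ has type $(\ep,t)$, then $\phi^{-1}(E)$ meets at most $e^{un_i}$ of its children. Hence $\sigma(U_i\cap\phi^{-1}(E))\le e^{(u-t)n_i}\sigma(U_i)$. Summing over a late generation of this type gives $\mu(E)=0$. By Lemma~\ref{lem-basic}(ii), every set of packing entropy less than $t$ is $\mu$-null. Now apply Lemma~\ref{lem-bill}(i).
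\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} for $*=P$]
Use the notation of Sect.~\ref{S-ideal}, with $\Omega=U_1=\mathcal N$. Call $U\subseteq\mathcal N$ \emph{$k$-large} if $\phi(U)\notin\I_k$. Fix a sequence $j(k)\le k$ taking every positive integer value infinitely often. Suppose that $\G_k$ has been built and that its members are $(k-1)$-large. This is true for $k=1$.

We first choose $\ep_k$. Let $U\in\G_k$. If $U$ failed to be $k$-large for every choice $\ep_k=1/m$, we would have $\phi(U)\subseteq E_m\cup E'_m$ with $E_m\in\I_{k-1}$ and $h^P(E'_m,1/m)\le s_k$. Then $\phi(U)\subseteq\bigcup_mE_m\cup\bigcap_mE'_m$, which belongs to $\I_{k-1}$ by \eqref{e-limsup}. This is impossible. So $U$ is $k$-large for some choice of $\ep_k$, and hence for all smaller ones. As $\G_k$ is finite, one $\ep_k$ serves for all its members.

Next let $U_i\in\G_k$ and $j=j(k)$. Let $U'$ be the set of points of $U_i$ all of whose neighbourhoods are $k$-large. Since $\mathcal N$ has a countable base, $\phi(U_i\setminus U')\in\I_k$. Thus $U'$ is $k$-large, and
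$$r(\phi(U'),\ep_j)\ge h^P(\phi(U'),\ep_j)>s_j.$$
So there are $n_i>n_{i-1}$ and at least $e^{s_jn_i}$ points of $U'$ whose images are distinct and $(n_i,\ep_j)$-separated. Take sufficiently small neighbourhoods of these points as the children of $U_i$. They are $k$-large, and $U_i$ has type $(\ep_j,s_j)$.

This completes the induction. By Lemma~\ref{lem-scheme}, the resulting measure on the compact set $\phi(C)\subseteq Z$ has $h^P_\mu(x)\ge s_j$ almost everywhere, for every $j$.
\end{proof}

\section{Intermediate values}\label{S-5}

\subsection{Partitions adapted to a measure}
The next lemma replaces Bowen balls by nested partitions on a set of positive measure. The counting of names is that of Brin and Katok \cite{BK}. Random shifts of the partitions take the place of invariance. We write $\xi(x)$ for the atom of a partition $\xi$ containing $x$.

\begin{lem}\label{lem-code}
Let $\mu\in M(X)$ and let $A$ be a Borel set with $\mu(A)>0$. There are a compact set $Y\subseteq A$ with $\mu(Y)>0$ and $Y=\operatorname{supp}\mu_Y$, and finite partitions $\xi^k_n$ $(k,n\ge1)$ of $Y$ into relatively clopen sets, with the following properties. The partitions become finer as $k$ or $n$ increases, and:
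\begin{itemize}
\item[(i)] the atoms of $\xi^k_n$ have $d_n$-diameter less than $\gamma_k$, where $\gamma_k\to0$;
\item[(ii)] $\#\xi^k_n\le e^{M_kn}$ for some constants $M_k>0$;
\item[(iii)] for each $k$ and $\eta>0$ there is $\delta>0$ such that, for all large $n$, every ball $B_n(x,\delta)$ meets at most $e^{\eta n}$ atoms of $\xi^k_n$;
\item[(iv)] with $I^k_n(x)=-\log\mu_Y(\xi^k_n(x))$, for $\mu_Y$-a.e. $x$,
$$h^B_{\mu_Y}(x)=\sup_k\liminf_n\frac{I^k_n(x)}n,\qquad h^P_{\mu_Y}(x)=\sup_k\limsup_n\frac{I^k_n(x)}n.$$
\end{itemize}
\end{lem}
\begin{proof}
Let $(z_i)$ be dense in $X$, and let $\omega_{i,j}$ be independent random variables, uniform on $[0,1]$. Put $f_{i,j}(x)=d(T^jx,z_i)+\omega_{i,j}$. Define $\xi^k_n$ by the values of
$$\lfloor2^kf_{i,j}\rfloor,\qquad 1\le i\le k,\quad0\le j<n.$$
These partitions are nested and satisfy (ii). If $\{z_1,\ldots,z_k\}$ is $\theta_k$-dense, the atoms have $d_n$-diameter at most $2\theta_k+2^{-k}$. This gives (i).

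Let $b^{k,\delta}_n(x)$ count the pairs $(i,j)$ in the above range for which $f_{i,j}(x)$ is within $2\delta$ of $2^{-k}\Z$. For fixed $x$ these events are independent, each of probability $\min\{1,2^{k+2}\delta\}$. By the strong law of large numbers and Fubini's theorem, we can fix $\omega$ so that the following hold for $\mu$-a.e. $x$: no $f_{i,j}(x)$ is a dyadic rational, and
$$\lim_{n\to\infty}b^{k,\delta}_n(x)/n\le k2^{k+2}\delta\quad\text{for all $k$ and all rational }\delta>0.$$
By Egorov's theorem there is a compact $Y\subseteq A$ of positive measure on which these statements hold and each of the limits is uniform. Replace $Y$ by the support of $\mu_Y$, and restrict the partitions to $Y$. Their atoms are relatively clopen.

Suppose that $4\delta<2^{-k}$ and $y\in Y\cap B_n(x,\delta)$. On this ball, $f_{i,j}$ differs from $f_{i,j}(y)$ by less than $2\delta$ for $j<n$. So $\lfloor2^kf_{i,j}\rfloor$ takes at most two values there, and only one unless $(i,j)$ is counted in $b^{k,\delta}_n(y)$. The ball therefore meets at most $2^{b^{k,\delta}_n(y)}$ atoms. Taking $\delta$ small gives (iii).

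In (iv), the inequalities ``$\le$'' follow from (i). For the converse, let $k,\eta,\delta$ be as in (iii). For large $n$,
$$\int\frac{\mu_Y(B_n(x,\delta))}{\mu_Y(\xi^k_n(x))}\,d\mu_Y(x)=\int\!\!\int_{B_n(y,\delta)}\frac{d\mu_Y(x)}{\mu_Y(\xi^k_n(x))}\,d\mu_Y(y)\le e^{\eta n}.$$
By the Borel--Cantelli lemma, almost every $x$ satisfies $\mu_Y(B_n(x,\delta))\le e^{2\eta n}\mu_Y(\xi^k_n(x))$ for all large $n$. Let $\eta\to0$ along a sequence.
\end{proof}

\subsection{Random measures}
Let $Y\subseteq X$ be compact and $\mu\in M(Y)$. Let $\rho_1,\rho_2,\ldots$ be independent random functions $Y\to[0,\infty)$. Assume that each $\rho_i$ has finitely many possible outcomes, all locally constant, and that $\E\rho_i(x)=1$ for every $x$. Put $Q_0=1$, $Q_m=\rho_1\cdots\rho_m$, and
$$\kappa(x,y)=\sup_{m\ge0}\E[Q_m(x)Q_m(y)].$$
The \emph{surviving set} $\{x\in Y:Q_m(x)>0\text{ for all }m\}$ is compact.

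\begin{lem}\label{lem-rand}
Suppose that there are a constant $C$ and a function $\beta:Y\to(0,1]$ such that
\begin{equation}\label{e-energy}
\int_A\kappa(x,y)\,d\mu(y)\le C\mu(A)^{\beta(x)}\qquad(x\in Y,\ A\text{ Borel}).
\end{equation}
Then almost surely $Q_m\mu$ converges weak-star to a measure $\nu$ on the surviving set, and $\E\nu=\mu$. Moreover, almost surely,
$$h^*_\nu(x)\ge\beta(x)h^*_\mu(x)\quad\text{for $\nu$-a.e. $x$ and for }*=B,P.$$
\end{lem}
\begin{proof}
For continuous $f$, the martingale $\int fQ_m\,d\mu$ has second moment at most $C\|f\|_\infty^2$. So it converges almost surely and in $L^2$. Since $C(Y)$ is separable, $\nu$ exists and $\E\nu=\mu$. It is carried by each of the closed sets $\{Q_m>0\}$.

Fatou's lemma gives
\begin{equation}\label{e-second}
\E\iint F\,d\nu\,d\nu\le\iint F\kappa\,d\mu\,d\mu
\end{equation}
for continuous $F\ge0$. Both sides define finite Borel measures on $Y\times Y$, so \eqref{e-second} holds for all Borel $F\ge0$. Fix $\ep>0$ and put
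$$G_n(x)=\int_{B_n(x,\ep)}\kappa(x,y)\,d\mu(y).$$
This is positive on $\operatorname{supp}\mu$, since $\kappa\ge1$. Applying \eqref{e-second} to $F(x,y)=\chi_{B_n(x,\ep)}(y)/G_n(x)$ and summing, we get
$$\E\int\sum_n\frac{\nu(B_n(x,\ep))}{n^2G_n(x)}\,d\nu(x)\le\sum_n\frac1{n^2}<\infty.$$
So almost surely, for $\nu$-a.e. $x$ and all large $n$,
$$\nu(B_n(x,\ep))\le n^2G_n(x)\le Cn^2\mu(B_n(x,\ep))^{\beta(x)}.$$
Let $\ep\to0$ along a sequence.
\end{proof}

Two consequences of $\E\nu=\mu$ will be used: $\nu\ne0$ with positive probability, and any fixed $\mu$-null set is almost surely $\nu$-null.

\subsection{Scaling local entropies and the proof of Theorem \ref{thm-B}}

\begin{pro}\label{pro-scale}
Let $\mu\in M(X)$, let $A$ be a Borel set with $\mu(A)>0$, and let $\beta:A\to(0,1]$ be Borel. Then some $\nu\in M(X)$ with $\nu(A)=1$ satisfies
$$h^B_\nu(x)=\beta(x)h^B_\mu(x)\quad\text{and}\quad h^P_\nu(x)=\beta(x)h^P_\mu(x)\qquad\text{for $\nu$-a.e. }x.$$
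\end{pro}
\begin{proof}
By Lusin's theorem we may assume that $\beta$ is continuous on $A$. Apply Lemma~\ref{lem-code} and replace $\mu$ by $\mu_Y$. By Lemma~\ref{lem-bill}(iii), this changes the local entropies on $Y$ only on a null set. The random measure constructed below almost surely does not charge that set.

\smallskip
{\sl Step 1. A single sequence of partitions.}

By Lemma~\ref{lem-code}(iv), we can choose $1=N_1<N_2<\cdots$ inductively so that, for each $k\ge2$, the following hold outside a set of measure $2^{-k}$:
\begin{align*}
I^k_n(x)/n&\le h^P_\mu(x)+1/k\quad\text{for all }n\ge N_k,\\
I^k_n(x)/n&\le h^B_\mu(x)+1/k\quad\text{for some }n\in[N_k,N_{k+1}).
\end{align*}
Put $\zeta_0=\{Y\}$, and $\zeta_n=\xi^k_n$ for $N_k\le n<N_{k+1}$. These partitions are nested, and the $d_n$-diameters of the atoms of $\zeta_n$ tend to $0$. By the Borel--Cantelli lemma, for $\mu$-a.e. $x$,
\begin{equation}\label{e-zeta}
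\begin{split}
\liminf_n-\tfrac1n\log\mu(\zeta_n(x))&\le h^B_\mu(x),\\
\limsup_n-\tfrac1n\log\mu(\zeta_n(x))&\le h^P_\mu(x).
\end{split}
\end{equation}

\smallskip
{\sl Step 2. Percolation and the lower bound.}

For $F\in\zeta_n$ put $\beta_F=\max_F\beta$ and $p(F)=\mu(F)^{1-\beta_F}>0$. Then $p(Y)=1$. If $F'\in\zeta_{n-1}$ contains $F$, then $p(F)\le p(F')$. Independently for all $n\ge1$ and $F\in\zeta_n$, let $\rho_n$ be equal on $F$ to $p(F')/p(F)$ with probability $p(F)/p(F')$, and to $0$ otherwise.

The expectation $\E[Q_m(x)Q_m(y)]$ equals $1/p(\zeta_n(x))$, where $n\le m$ is the largest index with $y\in\zeta_n(x)$. Hence
$$\kappa(x,y)\le u_x(y)^{\beta(x)-1},\quad\text{where}\quad u_x(y)=\inf\{\mu(\zeta_n(x)):\ y\in\zeta_n(x)\}.$$
The set $\{u_x<v\}$ is either empty or an atom $\zeta_n(x)$ of measure less than $v$. So $\mu\{u_x<v\}\le v$ for all $v>0$. By rearrangement, for every Borel set $D$,
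$$\int_D\kappa(x,y)\,d\mu(y)\le\int_0^{\mu(D)}v^{\beta(x)-1}\,dv\le\frac{\mu(D)^{\beta(x)}}{\min_Y\beta}.$$
Lemma~\ref{lem-rand} now gives a random measure $\nu$ with $h^*_\nu\ge\beta h^*_\mu$ at $\nu$-almost every point.

\smallskip
{\sl Step 3. The upper bound.}

Let $D_n$ be the union of the atoms $F\in\zeta_n$ with $\nu(F)<n^{-2}\int_FQ_n\,d\mu$. Then $\E\nu(D_n)\le n^{-2}$, so almost surely $\sum_n\nu(D_n)<\infty$. If $x$ survives and $F=\zeta_n(x)$, then $\int_FQ_n\,d\mu=\mu(F)/p(F)=\mu(F)^{\beta_F}$. Thus, for each $\ep>0$, for $\nu$-a.e. $x$ and all large $n$,
$$\nu(B_n(x,\ep))\ge\nu(\zeta_n(x))\ge n^{-2}\mu(\zeta_n(x))^{\beta_{\zeta_n(x)}}.$$
By continuity $\beta_{\zeta_n(x)}\to\beta(x)$. Almost surely \eqref{e-zeta} holds $\nu$-almost everywhere, and so $h^*_\nu\le\beta h^*_\mu$ there. It remains to choose an outcome with these properties and $\nu\ne0$, and to normalize.
\end{proof}

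\begin{proof}[Proof of Theorem \ref{thm-B}]
For $t=0$ take a point and its Dirac measure. Let $0<t<h^*(Z)$. By countable stability and Theorem~\ref{thm-A}, there are a compact $K_0\subseteq Z$ and $\mu\in M(K_0)$ with $h^*_\mu\ge t$ on $K_0$. Since $Z$ is $*$-$\sigma$-finite, Lemma~\ref{lem-bill}(ii) shows that $A=\{x\in K_0:h^*_\mu(x)<\infty\}$ has full measure.

Proposition~\ref{pro-scale} with $\beta=t/h^*_\mu$ gives a measure $\nu$ on $A$ with $h^*_\nu=t$ almost everywhere. Choose a compact set $K\subseteq A\cap\{h^*_\nu=t\}$ with $\nu(K)>0$. By Lemma~\ref{lem-bill}, $h^*(K)=t$ and $h^*_{\nu_K}=t$ almost everywhere.
\end{proof}

\section{Sets of infinite entropy}\label{S-6}

\subsection{A condition for degeneracy}
Consider the following property of a compact set $K$.
\begin{itemize}
\item[(D)] For all $\ep,\eta>0$ there is $\delta>0$ such that, for all large $n$ and all $x\in X$, the set $K\cap B_n(x,\delta)$ is covered by at most $e^{\eta n}$ sets of $d_{2n}$-diameter less than $\ep$.
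\end{itemize}

\begin{lem}\label{lem-D}
If $K$ satisfies {\rm(D)} and $E\subseteq K$, then each of $h^B(E)$, $h^P(E)$ and $h^{UC}(E)$ is $0$ or $\infty$.
\end{lem}
\begin{proof}
Let $\ep,\eta,\delta$ be as in (D). For $t>0$ and large $n$,
$$\M^{(t+\eta)/2}_{2n,\ep}(E)\le\M^t_{n,\delta}(E),\qquad r_{2n}(E,\ep)\le e^{\eta n}r_n(E,\delta/2).$$
The first inequality gives $h^B(E)\le\frac12h^B(E)$. The second gives $r(E,\ep)\le\frac12(r(E,\delta/2)+\eta)$, and hence $h^{UC}(E)\le\frac12h^{UC}(E)$. If $h^P(E)<t$, write $E=\bigcup_iE_i$ with $r(E_i,\delta/2)\le t$. The same estimate for the sets $E_i$ yields $h^P(E,\ep)\le(t+\eta)/2$. Thus also $h^P(E)\le\frac12h^P(E)$.
\end{proof}

\subsection{Bowen's topological entropy}

\begin{pro}\label{pro-B}
Let $K_0$ be compact, and suppose that $\mu\in M(K_0)$ has $h^B_\mu(x)=\infty$ almost everywhere. Then $K_0$ contains a compact set $K$ which satisfies {\rm(D)} and has $h^B(K)=\infty$.
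\end{pro}
\begin{proof}
Apply Lemma~\ref{lem-code} with $A=K_0$. By its part (iv), we can choose $1=k_1<k_2<\cdots$ and integers $N_j$ inductively with the following property. If $L_j=2^{j+4}M_{k_j}+1$, then the closed set
$$Y_j=\{x\in Y:\ \mu_Y(\xi^{k_{j+1}}_n(x))\le e^{-L_jn}\text{ for all }n\ge N_j\}$$
has $\mu_Y(Y_j)\ge1-2^{-j-1}$. Put $Y'=\bigcap_jY_j$ and $\mu'=\mu_{Y'}$. Then $h^B_{\mu'}=\infty$ almost everywhere, and
\begin{equation}\label{e-small}
\mu'(F)\le2e^{-L_jn}\qquad(F\in\xi^{k_{j+1}}_n,\ n\ge N_j).
\end{equation}

Let $S_j$ be the set of powers of two that are at least $N_j$. Independently for each $j\ge1$, $n\in S_j$ and $F\in\xi^{k_{j+1}}_n$, choose an atom $g_{j,n}(F)\in\xi^{k_j}_{4n}$ uniformly at random. For $x\in F\cap Y'$ set
$$\rho_{j,n}(x)=\#\xi^{k_j}_{4n}\cdot\chi_{g_{j,n}(F)}(x).$$
This has mean $1$. The expectation $\E[\rho_{j,n}(x)\rho_{j,n}(y)]$ is at most $e^{4M_{k_j}n}$ if $y\in\xi^{k_{j+1}}_n(x)$, and equals $1$ otherwise. List the functions $\rho_{j,n}$ in one sequence. Then $\kappa\le\prod_j\kappa_j$, where
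$$\kappa_j(x,y)=\prod\big\{e^{4M_{k_j}n}:\ n\in S_j,\ y\in\xi^{k_{j+1}}_n(x)\big\}.$$
By \eqref{e-small}, this product has finitely many factors for $\mu'$-a.e. $y$. If $n$ is the largest index occurring in it, then $\kappa_j(x,y)\le e^{8M_{k_j}n}$. With $q_j=2^{j+1}$ we get
$$\int\kappa_j(x,y)^{q_j}\,d\mu'(y)\le1+\sum_{n\in S_j}e^{(L_j-1)n}\cdot2e^{-L_jn}\le3.$$
Since $\sum_j1/q_j=1/2$, H\"older's inequality and monotone convergence give
$$\int_A\kappa(x,y)\,d\mu'(y)\le\sqrt3\,\mu'(A)^{1/2}\qquad(x\in Y',\ A\text{ Borel}).$$
By Lemma~\ref{lem-rand} with $\beta=\frac12$, there is an outcome whose surviving set $K$ carries a measure $\nu\ne0$ with $h^B_\nu=\infty$ almost everywhere. So $h^B(K)=\infty$ by Lemma~\ref{lem-bill}(ii).

To verify (D), let $\ep,\eta>0$. Choose $j$ with $\gamma_{k_j}<\ep$, and take $\delta$ from Lemma~\ref{lem-code}(iii) for $k_{j+1}$ and $\eta$. For large $m$, choose $n\in S_j$ with $n\le m<2n$. The points of $K$ in one atom of $\xi^{k_{j+1}}_m$ lie in one atom $F$ of $\xi^{k_{j+1}}_n$. As they survive, they lie in $g_{j,n}(F)$, whose $d_{2m}$-diameter is less than $\ep$. A ball $B_m(x,\delta)$ meets at most $e^{\eta m}$ atoms of $\xi^{k_{j+1}}_m$, and (D) follows.
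\end{proof}

\subsection{Packing topological entropy}

\begin{pro}\label{pro-P}
Let $Z$ be analytic with $h^P(Z)=\infty$, and let $0<t<\infty$. Then $Z$ contains a compact set $K$ with $h^P(K)\ge t$ such that either $h^P(K)<\infty$ or $K$ satisfies {\rm(D)}.
\end{pro}
\begin{proof}
By Theorem~\ref{thm-A} and Lemma~\ref{lem-bill}(ii), there are a compact $K_0\subseteq Z$ and $\ep_0>0$ with $h^P(K_0,\ep_0)>4t$. Remove from $K_0$ all its relatively open subsets $U$ with $h^P(U,\ep_0)\le4t$. By countable stability, what remains is a non-empty compact set $Y$ such that
\begin{equation}\label{e-thick}
r(U,\ep_0)\ge h^P(U,\ep_0)>4t
\end{equation}
for every non-empty relatively open $U\subseteq Y$. Below, ``open'' means non-empty and relatively open in $Y$. We use schemes with $\Omega=Y$ and $\phi$ the inclusion.

For $j\in\N$ and $\delta>0$, call an open set $U$ \emph{$(j,\delta)$-sparse} if, for all large $n$, every $(n,\ep_0)$-separated subset of $U$ with $d_{\lceil n/j\rceil}$-diameter at most $2\delta$ has fewer than $e^{tn}$ points. This property is inherited by smaller open sets and by smaller $\delta$.

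\smallskip
{\sl Case 1. There are $j$ and an open set $U_1$ such that no open subset of $U_1$ is $(j,\delta)$-sparse for any $\delta$.}

Build a scheme starting from $U_1$. Given $U_i$, choose $n_i>n_{i-1}$ and an $(n_i,\ep_0)$-separated subset of $U_i$ with exactly $\lceil e^{tn_i}\rceil$ points and $d_{\lceil n_i/j\rceil}$-diameter at most $1/i$. Let the children be neighbourhoods of these points. Take them so small that $U_i$ has type $(\ep_0,t)$ and their union has $d_{\lceil n_i/j\rceil}$-diameter less than $2/i$. The limit set $K$ has $h^P(K)\ge t$ by Lemma~\ref{lem-scheme}.

For large $m$, let $i$ be the largest index with $n_i<jm$. The set $K$ is covered by those children of $U_1,\ldots,U_i$ whose own index $i'$ exceeds $i$. There are at most $2ie^{tn_i}\le2jme^{jtm}$ of them. For each of them $\lceil n_{i'}/j\rceil\ge m$, so $K\cap U_{i'}$ has $d_m$-diameter at most $2/i$. Since $i\to\infty$ with $m$, we obtain $h^P(K)\le h^{UC}(K)\le jt$.

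\smallskip
{\sl Case 2. For every $j$, every open set contains an open set which is $(j,\delta)$-sparse for some $\delta$.}

For $l\in\N$, cover $X$ by $C_l\ge2$ sets of diameter less than $1/l$. Then $X$ is covered by at most $C_l^n$ sets of $d_n$-diameter less than $1/l$, for every $n$. Fix $a_l>0$ with $\sum_la_l\log C_l\le t$.

We build a scheme in which all members of $\G_k$ are $(k,\delta_k)$-sparse for some $\delta_k>0$. This can be arranged by shrinking each set when it is created, since $\G_k$ is finite. A set $U_i\in\G_k$ is then $(j,\delta_j)$-sparse for every $j\le k$.

By \eqref{e-thick}, for some arbitrarily large $n=n_i$ the set $U_i$ contains an $(n,\ep_0)$-separated set with at least $e^{4tn}$ points. By the pigeonhole principle, it has a subset $E$ with at least $e^{3tn}$ points whose $d_{\lfloor a_ln\rfloor}$-diameter is less than $1/l$ for all $l\le k$. By sparseness, for $x\in E$ and $j\le k$, fewer than $e^{tn}$ points $y\in E$ satisfy $d_{\lceil n/j\rceil}(x,y)\le\delta_j$. A greedy selection therefore gives at least $e^{2tn}/k\ge e^{tn}$ points of $E$ which are $(\lceil n/j\rceil,\delta_j)$-separated for all $j\le k$.

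Choose one child inside a small neighbourhood of each selected point. Then $U_i$ has type $(\ep_0,t)$, and points $x,y$ in different children satisfy
\begin{equation}\label{e-two}
d_{\lceil n_i/j\rceil}(x,y)>\delta_j,\qquad d_{\lfloor a_ln_i\rfloor}(x,y)<1/l\qquad(j,l\le k).
\end{equation}
The limit set $K$ has $h^P(K)\ge t$ by Lemma~\ref{lem-scheme}.

Given $\ep>0$, choose $l>1/\ep$ and $j\ge\max\{l,2/a_l\}$. Choose $\delta>0$ so that $2\delta$ is smaller than $\delta_j$ and than the distance between any two members of $\G_j$. Let $x,y\in K$ be distinct with $d_m(x,y)<2\delta$. They lie in the same member of $\G_j$, and hence in different children of some $U_i\in\G_k$ with $k\ge j$. The first inequality in \eqref{e-two} forces $m<n_i/j$, so $2m\le\lfloor a_ln_i\rfloor$. The second then gives $d_{2m}(x,y)<1/l$. Thus the intersection of $K$ with any ball of order $m$ and radius $\delta$ has $d_{2m}$-diameter less than $\ep$. This proves (D).
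\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
A $*$-degenerate compact set is not $*$-lowerable, so (a) and (b) exclude each other.

Let $*=B$. If $Z$ is $B$-$\sigma$-finite, then (a) holds by Theorem~\ref{thm-B}. Otherwise Theorem~\ref{thm-A} with $s=\infty$ gives a measure on a compact subset of $Z$ with infinite local entropy. Then (b) holds by Proposition~\ref{pro-B} and Lemma~\ref{lem-D}.

Let $*=P$, and suppose that (b) fails. Let $Z'\subseteq Z$ be analytic and $0\le t<h^P(Z')$. If $h^P(Z')<\infty$, apply Theorem~\ref{thm-B}. Otherwise apply Proposition~\ref{pro-P} to $Z'$ and $t+1$. The resulting set $K$ cannot satisfy (D), since it would then be $P$-degenerate by Lemma~\ref{lem-D}. So $t<h^P(K)<\infty$, and Theorem~\ref{thm-B} applies to $K$.
\end{proof}

\begin{rem}\label{rem-ex}
We verify the last assertion of Example~\ref{ex-2}. It suffices to show that Case 1 above always occurs when $Z\subseteq W'$. For large $n$, let $i$ be the largest index with $m_i\le2n$. Then $r_n(W',\ep_0)\le e^{Cm_i}$ for some $C=C(\ep_0)$. Fix an integer $j>C/t$.

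If an $(n,\ep_0)$-separated subset of $W'$ has at least $e^{4tn}$ points, then $n/j\le m_i/4$. The coordinates before $m_i$ have only $e^{o(n)}$ possible values. So at least $e^{tn}$ of these points agree in all those coordinates, and the $d_{\lceil n/j\rceil}$-diameter of this subset tends to $0$ as $n\to\infty$. By \eqref{e-thick}, no open set is $(j,\delta)$-sparse for any $\delta$.
\end{rem}

\section{Main notation and conventions}

\begin{center}
\footnotesize
\begin{tabular}{p{1.6in}p{3.1in}}
\hline
$*$ & Either $B$ (Bowen) or $P$ (packing)\\
$M(K)$, $\mu_A$ & Probability measures on $K$; normalized restriction\\
$d_n$, $B_n(x,\ep)$ & Bowen metric and open ball of order $n$\\
$h^*_\mu(x,\ep)$, $h^*_\mu(x)$, $h^*(\mu)$ & Local entropies and their integral (Sect.~\ref{S-1})\\
$h^*(E,\ep)$, $h^*(E)$, $h^{UC}(E)$ & Entropies of a set (Sect.~\ref{S-2})\\
$r_n(E,\ep)$, $r(E,\ep)$ & Separated counts and their growth rate (Sect.~\ref{S-2})\\
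$\I_k$ & The $\sigma$-ideals of Sect.~\ref{S-ideal}\\
$\G_k$ & Generations of a scheme (Sect.~\ref{S-4})\\
$\xi^k_n$, $\kappa$ & Adapted partitions; second moment kernel (Sect.~\ref{S-5})\\
\hline
\end{tabular}
\end{center}

\end{document}
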